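\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Pro}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{cor}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[Theo]{Definition}
\newtheorem{exam}[Theo]{Example}
\newtheorem{hyp}[Theo]{Convention}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\II}{\mathbb I}
\newcommand{\DD}{\mathscr D}
\newcommand{\HH}{\mathscr H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ak}{\mathbb A^{1,\mathrm{an}}_k}
\newcommand{\hV}{\widehat V}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title{Spectrum of $p$-adic linear partial differential equations}
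\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azzouz determined the Berkovich spectrum of a $p$-adic differential module at a generic point of a curve and related it to the radii of convergence. We treat arbitrary linear partial differential equations, whose solution spaces are in general infinite dimensional. We attach radii of convergence, with fractional multiplicities, to every linear system, and prove that formal solvability implies analytic solvability on a generic polydisk. For determined systems, the radii are given by explicit determinants. We then show that the spectrum of any differential operator, on a quasi-smooth affinoid or at an Abhyankar point, is the support of a limit distribution of eigenvalues with some holes filled in. For operators with nondegenerate symbol, the radii give the potential of this distribution.
\end{abstract}
\maketitle

\section{Introduction}

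The solutions of a $p$-adic linear differential equation usually converge on smaller disks than its coefficients. Since the work of Dwork and Robba \cite{Dw,Rob}, their radii of convergence at a generic point have been the basic invariants of the theory. They govern the decomposition and the index of an equation, and their variation on curves is well understood \cite{Bal,Pul,PP}. They remain difficult to compute. Young's theorem \cite{You} gives the small radii, and the others are reached by repeated Frobenius operations \cite{CD,Ked,Pul2}.

Azzouz studied a finer invariant, the Berkovich spectrum of the connection. After treating constant coefficients \cite{Az1}, she proved in \cite{Az2} that, for the derivation $S\frac{d}{dS}$ at a Gauss point, the spectrum is a finite union of $\ZZ_p$-orbits from which the radii can be recovered. Its variation is the subject of \cite{Az3}. Hu and Kim \cite{HK} computed the classical spectrum of the harmonic oscillator, and of some related operators, on a disk.

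These results concern equations with finitely many independent solutions, as does the theory of integrable connections in several variables \cite{KX}. They do not apply to a heat or Schr\"odinger equation, or even to one vector field in the plane. This paper answers two questions.
\begin{itemize}
\item What are the radii of convergence of a general linear partial differential equation, and how are they computed?
\item What is the shape of its spectrum, and how is it related to the radii?
\end{itemize}

Let $k$ be an algebraically closed complete extension of $\mathbb Q_p$, with $|p|=1/p$, and put $\omega=|p|^{1/(p-1)}$. Let $D^+(0,r)$ be the closed polydisk of polyradius $r=(r_1,\dots,r_d)$, $d\ge1$, with coordinates $S_i$ and Gauss point $x$. Let $A$ be either $\HH(x)$ or $\cO(D^+(0,r))$. Put $\partial_i=\partial/\partial S_i$ and $\ell(\alpha)=\alpha_1+\dots+\alpha_d$. Consider an operator and its principal symbol,
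\[
P=\sum_{\ell(\alpha)\le\nu}G_\alpha\partial^\alpha,\qquad
\sigma=\sum_{\ell(\alpha)=\nu}G_\alpha\xi^\alpha,\qquad G_\alpha\in M_n(A).
\]
Let $\Sigma\subset\Ak$ be the spectrum of $P$ as a bounded $k$-linear operator on $A^n$, and let $T$ be the coordinate on $\Ak$.

For $m\ge0$ and $\beta\in\{0,\dots,p^m-1\}^d$, expand $\partial^\beta P$ with its coefficients on the left and replace $\partial$ by $\xi$. The result can be written uniquely as
\[
\sum_{\beta'\in\{0,\dots,p^m-1\}^d}P_{\beta\beta'}\,\xi^{\beta'},\qquad
P_{\beta\beta'}\in M_n\big(A[\xi_1^{p^m},\dots,\xi_d^{p^m}]\big).
\]
We obtain a matrix $P_m=(P_{\beta\beta'})$ of size $np^{md}$ with commuting entries. Let $|\cdot|_R$ be the Gauss norm on $A[\xi]$ with $|\xi_i|_R=\omega/R_i$. For the norm $|\cdot|_r$, each eigenvalue $z$ of $P_m$ defines a point $\pi(z)\in\Ak$, namely $f\mapsto|f(z)|$. Let $\mu_m$ be the probability measure equidistributed on these points, counted with multiplicity.

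We will attach to an equation its \emph{radii} $\rho_i\in(0,1]$, with multiplicities $s_i>0$. For an ordinary equation these are the usual spectral radii divided by $r$. In general, $\sum_{\rho_i\ge\rho}s_i$ counts the arbitrary functions on which a solution of polyradius $\rho r$ depends. Our main result is the following.

\begin{Theo}\label{main}
Let $P$ be any operator as above.
\begin{enumerate}
\item The measures $\mu_m$ converge weakly to a compactly supported probability measure $\mu$, which depends continuously on the $G_\alpha$.
\item The spectrum $\Sigma$ is the union of $\supp\mu$ and some bounded connected components of $\Ak\setminus\supp\mu$. In particular, $\partial\Sigma\subset\supp\mu\subset\Sigma$.
\item Every nonempty open and closed subset of $\Sigma$ has positive measure, and this measure lies in $\frac1n\ZZ[1/p]$.
\item Let $A=\HH(x)$. A point $c\in k$ lies in $\Sigma$ if and only if $Pu=cu$ has a nonzero bounded solution on the open generic polydisk of polyradius $r$.
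\item Assume that $\nu\ge1$ and $\det\sigma\ne0$. Then $\mu$ has a finite continuous potential, and for $c\in k$
\begin{equation}\label{thouless}
n\int\log|T-c|\,d\mu=\log|\det\sigma|_r-\sum_i s_i(c)\log\rho_i(c),
\end{equation}
where $\rho_i(c)$ and $s_i(c)$ are the radii of $P-c$ at $x$ and their multiplicities. The spectrum has capacity at least $|\det\sigma|_r^{1/n}$ and has no isolated point in $k$. If $A=\HH(x)$, then $c\in\Sigma$ if and only if $\sup_i\rho_i(c)=1$.
\end{enumerate}
\end{Theo}

We call $\mu$ the \emph{density of states} of $P$. By (2) and (4), if $Pu=cu$ has a nonzero bounded solution for one $c$ in a component of $\Ak\setminus\supp\mu$, then it has one for every $c$ in that component.

\begin{exam}\label{ex}
Let $r=(1,1)$ and $P=S_1\partial_1-aS_2\partial_2$, where $|a|=1$ and the residue of $a$ is not in $\mathbb F_p$. Then $\Sigma=\ZZ_p+a\ZZ_p$, and $\mu$ is its Haar measure. The radii of $P$ are the numbers $\omega^{1/p^j}$, $j\ge0$, with multiplicities $p^{-j}-p^{-j-1}$. So a first order equation in two variables can have infinitely many radii, and its spectrum need not be a finite union of $\ZZ_p$-orbits.
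\end{exam}

Since the matrix $P$ is arbitrary, the theorem also describes the spectrum of any differential operator on a vector bundle over a connected quasi-smooth affinoid, or at an Abhyankar point (Theorem~\ref{general}).

The proof rests on two results. The first extends the theory of the generic disk \cite{Dw,Rob} to all linear systems, square or not.

\begin{Theo}[Theorems~\ref{radii} and \ref{open}]
Let $P$ be a rectangular matrix of differential operators over $\HH(x)$.
\begin{enumerate}
\item The radii of $P$ can accumulate only at $1$. Each radius less than $1$ has a power in $|\HH(x)^\times|$, and its multiplicity lies in $\ZZ[1/p]$.
\item Let $f$ be analytic on the open generic polydisk of polyradius $R\le r$. If $Pu=f$ has a formal solution, then it has an analytic solution on that polydisk.
\item If $Pu=0$ has a nonzero solution on the generic polydisk of every polyradius $R<r$, then it has a nonzero bounded solution on the open one of polyradius $r$.
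\end{enumerate}
\end{Theo}

No condition on Liouville numbers is needed in (2). The second result removes the smallness condition from Young's theorem, in every dimension.

\begin{Theo}[Theorem~\ref{young} and Corollary~\ref{explicit}]
Assume that $\det\sigma\neq0$, and let $t_0>0$. For all $m$ beyond an explicit bound, the radii of $P$ less than $e^{-t_0}$ are the numbers $e^{-t}$, $t>t_0$, at which
\[
t\longmapsto p^{-md}\log|\det P_m|_{e^{-t}r}
\]
changes slope. The multiplicities are the changes of slope.
\end{Theo}

Several ideas come from earlier work. The duality between normed rings of operators and spaces of solutions is due to Dwork and Robba. The fact that $\partial^{p^m}$ is almost central underlies Berthelot's arithmetic differential operators \cite{Bert}. The determinant of $P_1$ lifts the reduced norm that computes the characteristic polynomial of the $p$-curvature \cite{BCS}. Our standard bases adapt those used over valued fields \cite{MS}. The measure $\mu$ is modelled on the Fuglede--Kadison determinant and the Brown measure \cite{FK,Bro}. Parts (3) and (5) of Theorem~\ref{main} are analogues of gap labelling \cite{JM} and of the Thouless formula \cite{Tho}, and the proof of (2) uses an argument of Hartogs type.

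Section~\ref{s2} sets up the norms and the linear algebra. Section~\ref{s3} constructs the radii and proves the solvability theorems. Section~\ref{s4} gives the determinant formula. Section~\ref{s5} proves the main result and extends it to quasi-smooth spaces. The appendix collects the potential theory that we use.

\section{Preliminaries}\label{s2}

\subsection{Definitions and notations}
Inequalities between polyradii are meant in every coordinate. We put $R_t=e^{-t}r$. A linear map $\Phi$ is \emph{bounded below by $b>0$} if $|\Phi v|\ge b|v|$ for all $v$.

The spectrum of an element $P$ of a $k$-Banach algebra $E$ is the set of $\lambda\in\Ak$ such that $P-T(\lambda)$ is not invertible in $E\hat\otimes_k\HH(\lambda)$. It is compact. The resolvent is analytic on its complement, so its norm is locally bounded there \cite[Theorem~7.1.2]{Ber}.

We use the Hahn--Banach theorem for normed spaces of countable type \cite{PS}: a bounded linear form on a subspace extends, with its norm at most doubled.

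\begin{Defi}
A \emph{differential ring of radius $r$} is a commutative $k$-Banach algebra $A$ with multiplicative norm and commuting $k$-linear derivations $\partial_1,\dots,\partial_d$ such that $|\partial^\alpha a/\alpha!|\le r^{-\alpha}|a|$ for all $a$ and $\alpha$.
\end{Defi}

The rings $\HH(x)$ and $\cO(D^+(0,r))$ are examples. If $A$ is such a ring, then so is its completed fraction field. Indeed, the Taylor series $\sum\partial^\alpha(a)y^\alpha/\alpha!$ of $a\neq0$ is $a$ times a series with constant term $1$ and $r$-Gauss norm $1$, and such series form a group. For a complete extension $\Omega$ of $k$, the ring $A_\Omega=A\hat\otimes_k\Omega$ is also a differential ring of radius $r$, since tensor products of multiplicative norms over $k$ are multiplicative \cite[Corollaire~3.14]{Poi}. Completed tensor products preserve isometric embeddings \cite[Lemme~3.1]{Poi}. We write $A_\lambda$ for $A_{\HH(\lambda)}$.

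\subsection{Norms on differential operators}
Let $\DD=\bigoplus_\alpha A\partial^\alpha$. We identify it with $A[\xi]$ as a left $A$-module. So $\xi^\gamma Q$ denotes a commutative product, and $\partial^\gamma Q$ a composition. For $Q=\sum a_\alpha\partial^\alpha$ put
\[
|Q|_R=\max_\alpha|a_\alpha|(\omega/R)^\alpha,\qquad
|Q|'_R=\max_\alpha|\alpha!\,a_\alpha|R^{-\alpha}.
\]
Vectors and matrices carry the maximum norm. We have $\omega^j\le|j!|\le pj\,\omega^j$ for integers $j\ge1$. Hence $|Q|_R\le|Q|'_R$, and for $R<r$ the numbers
\[
\kappa_R=\max_{j\in\NN^d\setminus\{0\}}\ell(j)\,|j!|\Big(\frac{R}{\omega r}\Big)^j,\qquad c_R=\max(1,\kappa_R)
\]
are finite. The number $\kappa_R$ is continuous and nondecreasing in $R$, and $\kappa_{R_t}\to0$ as $t\to\infty$.

\begin{Lem}\label{norms}
Let $R<r$.
\begin{enumerate}
\item We have $|QQ'|_R\le c_R|Q|_R|Q'|_R$. So the completion $\DD_R$ of $\DD$ for $|\cdot|_R$ is a Banach algebra, up to equivalence of norms.
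\item For $\gamma\in p^m\NN^d$ we have $|\partial^\gamma Q-\xi^\gamma Q|_R\le|p|^m\kappa_R\,|\xi^\gamma Q|_R$.
\item If $G\in M_n(\DD)$ and $|1-G|'_r<1$, then $G$ is invertible over $\DD_R$ for all $R$ close to $r$.
\end{enumerate}
\end{Lem}

\begin{proof}
In the Leibniz formula $\partial^\gamma a=\sum_j\binom\gamma j\partial^j(a)\partial^{\gamma-j}$, the term of index $j$ has norm at most
\[
\Big|\binom\gamma j\Big|\,|j!|\Big(\frac R{\omega r}\Big)^j|a\xi^\gamma|_R.
\]
This gives (1). If $p^m$ divides $\gamma_i$ and $j_i\ne0$, then $|\binom{\gamma_i}{j_i}|\le|\gamma_i/j_i|\le|p|^mj_i$. This gives (2).

For $R\le r$, the Leibniz formula for the operators $\partial^\alpha/\alpha!$ shows that $|\cdot|'_R$ is submultiplicative. For $R$ close to $r$ we have $|1-G|'_R<1$, so $\sum_j(1-G)^j$ converges in $M_n(\DD_R)$.
\end{proof}

We write $A\langle\xi\rangle_R$ for the completion of the commutative ring $A[\xi]$.

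\subsection{Initial indices}
In the rest of this section, $A=K$ is a field. Let $V=\DD^n$ be the space of row vectors, and let $\hV=\DD_R^n$. The monomials of $V$ are indexed by $\II=\NN^d\times\{1,\dots,n\}$. We order $\II$ by the degree $\ell$ and then lexicographically. This is a well-ordering compatible with translations. Let $\II_N$ be the set of indices of degree at most $N$, and let $V_N$ be the span of the corresponding monomials. Its dimension is $nv_N$, where $v_N=\binom{N+d}{d}$.

For $0\ne Q\in\hV$, let $\ini(Q)$ be the largest index at which $|Q|_R$ is attained. For a subspace $W$, let $\ini(W)$ be the set of initial indices of its nonzero elements. We write $\ini_t$ when $R=R_t$.

\begin{Lem}\label{initial}
\begin{enumerate}
\item Vectors with distinct initial indices are orthogonal, and the initial index of a nonzero linear combination of them is one of theirs. If $W$ has finite dimension, then $\#\ini(W)=\dim W$.
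\item If $|p|^m\kappa_R<1$ and $\gamma\in p^m\NN^d$, then $|\partial^\gamma Q|_R=(\omega/R)^\gamma|Q|_R$ and $\ini(\partial^\gamma Q)=\ini(Q)+\gamma$.
\item A subset of $\NN^a\times\{1,\dots,n\}$ that is stable under $p^m\NN^a$ is a finite union of sets $\alpha+p^m\NN^a$. Its complement is a finite disjoint union of sets $\beta+p^m\NN^J$ with $J\subset\{1,\dots,a\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Among the summands of maximal norm, take the one with the largest initial index. No cancellation occurs at that index, and the norm is not attained at a larger one. This also gives $\#\ini(W)\le\dim W$. For the reverse inequality, choose $0\neq Q\in W$ and apply induction to the subspace on which the coordinate of index $\ini(Q)$ vanishes.

(2) This follows from Lemma~\ref{norms}(2).

(3) The first claim is Dickson's lemma, applied to each class modulo $p^m$. So, for some $C$, membership depends only on the class of $\alpha$ and on the numbers $\min(\alpha_i,C)$. The second claim follows.
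\end{proof}

\subsection{Volumes}
We norm the exterior powers of $V$ so that the wedges of monomials are orthogonal and their norms are the products of the norms. Then $|w\wedge w'|_R\le|w|_R|w'|_R$. If $w_1,\dots,w_a$ have distinct initial indices, then
\[
|w_1\wedge\dots\wedge w_a|_R=\prod|w_i|_R,
\]
because the diagonal term strictly dominates in the minor formed on these indices. For a finite dimensional subspace $W$ and a linear map $\Phi:W\to V$, let $\vol(\Phi|W)$ be the norm of $\bigwedge^{\dim W}\Phi$.

\begin{Lem}\label{volume}
Let $W'\subset W$ have codimension $a$.
\begin{enumerate}
\item We have $\vol(\Phi|W)\le\|\Phi\|^a\vol(\Phi|W')$. If $\Phi$ is bounded below by $b$, then $\vol(\Phi|W)\ge b^a\vol(\Phi|W')$.
\item If $\Phi$ is bounded below by $b>\|\Phi-\Psi\|$, then $\vol(\Psi|W)=\vol(\Phi|W)$.
\item Let $w$ generate $\bigwedge^{\dim W}W$. The function $t\mapsto\log|w|_{R_t}$ is convex, with right derivative $\sum_{\alpha\in\ini_t(W)}\ell(\alpha)$.
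\end{enumerate}
\end{Lem}

\begin{proof}
For the first inequality, use a basis of $W$ with distinct initial indices that extends a basis of $W'$. For the second, apply the first to $\Phi^{-1}$ on $\Phi W$. In particular isometries have volume $1$. This gives (2), since $\Psi\Phi^{-1}$ is an isometry on $\Phi W$.

In (3), the function is a maximum of affine functions, one for each coordinate of $w$. The slope attached to a coordinate is the sum of the degrees of its indices. Write $w$ as a wedge of vectors with distinct initial indices at $t$. The coordinate formed by these indices attains the norm. Any coordinate attaining the norm uses, for each vector, an index at which that vector attains its norm. So its slope is no larger.
\end{proof}

\section{Radii of convergence of a linear system}\label{s3}

\begin{hyp}
In this section $K$ is a differential field of radius $r$, and $P$ is an $n'\times n$ matrix over $\DD$. We put $I=\DD^{n'}P\subset V$ and $I_N=I\cap V_N$.
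\end{hyp}

The ring $\DD$ acts on $K[[y_1,\dots,y_d]]$: an element of $K$ acts by its Taylor series, and $\partial_i$ by $\partial/\partial y_i$. The polydisks centered at $y=0$ are the \emph{generic polydisks}. For $K=\HH(x)$ we have $y=S-S(x)$.

The pairing $\langle Q,u\rangle=(Qu)(0)$ identifies $K[[y]]^n$ with the dual of $V$. The equation $Pu=f$ means that $\langle QP,u\rangle=\langle Q,f\rangle$ for all $Q\in\DD^{n'}$. The continuous dual of $\DD_R$ is
\[
\cA_R=\Big\{u=\sum u_\alpha\frac{y^\alpha}{\alpha!}\;:\;\|u\|_R=\sup_\alpha|u_\alpha|(R/\omega)^\alpha<\infty\Big\}.
\]
The ring of analytic functions on the open generic polydisk of polyradius $R$ is $\bigcap_{R'<R}\cA_{R'}$. Let $\Sol_R$ be the space of solutions of $Pu=0$ in $\cA_R^n$.

\subsection{The Cauchy problem at a given radius}
Fix $R<r$, and fix $m$ with $|p|^m\kappa_R<1$. Below, $\gamma$ ranges over $p^m\NN^d$.

\begin{Lem}\label{standard}
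There are $g_1,\dots,g_a\in I$ such that every $I_N$ has a basis of vectors $\partial^\gamma g_i$ with distinct initial indices. There are constants $c$ and $C$ such that, for all $N$:
\begin{enumerate}
\item the sets $\ini(I_N)$ and $\ini(I)$ agree in degrees at most $N-c$;
\item every $Q\in I_N$ equals $Q'P$, where $Q'$ has order at most $N+c$ and $|Q'|_R\le C|Q|_R$.
\end{enumerate}
\end{Lem}

\begin{proof}
The pairs $(\ini Q,\,N-\ell(\ini Q))$, for $0\ne Q\in I_N$ and $N\geq0$, form a subset of $\II\times\NN$ that is stable under $p^m\NN^{d+1}$. By Lemma~\ref{initial}(3) it has finitely many generators, coming from vectors $g_i$. Each element of $\ini(I_N)$ is then the initial index of some $\partial^\gamma g_i\in I_N$. This gives the bases, and also (1). For (2), write $g_i=g_i'P$ and expand $Q$ in the orthogonal basis just obtained.
\end{proof}

\begin{Lem}\label{division}
Let $J$ be a left $\DD$-submodule of $\hV$, with closure $\overline J$. Let $\hV'$ be the closed span of the monomials with index outside $\ini(J)$. Then $\hV$ is the orthogonal direct sum of $\overline J$ and $\hV'$. Moreover, every increasing sequence of closed submodules of $\hV$ is stationary.
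\end{Lem}

\begin{proof}
The sum is orthogonal by Lemma~\ref{initial}(1), so it is closed. Choose finitely many $g_i\in J$ whose initial indices generate $\ini(J)$ under $p^m\NN^d$. Let $g_i^0$ be the sum of the terms of maximal norm of $g_i$. By Lemma~\ref{norms}(2), there is $\eta\in(0,1)$ such that
\[
|\partial^\gamma g_i-\xi^\gamma g_i^0|_R\le\eta\,|\xi^\gamma g_i^0|_R\quad\text{for all }i,\gamma.
\]
By induction on $\II$, each monomial is a linear combination of vectors $\xi^\gamma g_i^0$ and monomials of $\hV'$, in which no term has larger norm than the given monomial. So every $Q\in\hV$ is within $\eta|Q|_R$ of $J+\hV'$. Iterating shows that this sum is dense.

In an increasing sequence of closed submodules, the sets of initial indices stabilize by Lemma~\ref{initial}(3). From then on the submodules have a common complement, so they are equal.
\end{proof}

\begin{Theo}\label{cauchy}
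Put $B=\II\setminus\ini(I)$. Let $f\in\cA_R^{n'}$ be such that $Pu=f$ has a formal solution. For every family $(u_\beta)_{\beta\in B}$ with $|u_\beta|(R/\omega)^\beta$ bounded, there is a unique solution in $\cA_R^n$ having these coefficients.
\end{Theo}

\begin{proof}
The linear form $QP\mapsto\langle Q,f\rangle$ on $I$ is well defined because there is a formal solution. It is bounded by Lemma~\ref{standard}(2). The solutions in $\cA_R^n$ are its bounded extensions to $\hV$, and Lemma~\ref{division} describes them.
\end{proof}

By Lemma~\ref{initial}(3), the data in this theorem amount to finitely many arbitrary series, each in some of the variables $y_i^{p^m}$. We now count them.

\subsection{Radii and their multiplicities}
For large $N$, the dimension of $V_N/I_N$ is a polynomial in $N$, as one sees from the associated graded $K[\xi]$-module. Write
\[
\dim V_N/I_N=s_\infty N^\delta/\delta!+o(N^\delta).
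\]
We normally take $\delta$ to be the degree of this polynomial, but any larger value is allowed. Put $B_t=\II\setminus\ini_t(I)$.

\begin{Theo}\label{radii}
For $t>0$ the limit
\[
s(t)=\lim_{N\to\infty}\frac{\delta!}{N^\delta}\,\#(B_t\cap\II_N)
\]
exists and lies in $\ZZ[1/p]$. The function $s$ is nondecreasing and right continuous, and equals $s_\infty$ for large $t$. It has finitely many jumps in $[t_0,\infty)$ for each $t_0>0$. At a jump, a power of $e^t$ lies in the group generated by $|K^\times|$ and the $r_i$.
\end{Theo}

\begin{proof}
One integer $m$ satisfies $|p|^m\kappa_{R_t}<1$ for all $t\ge t_0$. We have $\#(B_t\cap\II_N)\le\dim V_N/I_N$, so the pieces $\beta+p^m\NN^J$ of $B_t$ have $\#J\le\delta$. Hence $s(t)$ exists, and is $p^{-m\delta}$ times the number of pieces with $\#J=\delta$. It lies in the finite set $p^{-m\delta}\ZZ\cap[0,s_\infty]$.

By Lemma~\ref{standard}(1), for fixed $t$,
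\[
\sum_{\beta\in\II_N\setminus\ini_t(I_N)}(N-\ell(\beta))
=\sum_{j<N}\#(B_t\cap\II_j)+O(N^\delta)
=\frac{s(t)N^{\delta+1}}{(\delta+1)!}+o(N^{\delta+1}).
\]
The left side differs from $\sum_{\alpha\in\ini_t(I_N)}\ell(\alpha)$ by a quantity independent of $t$. It is therefore nondecreasing in $t$, by Lemma~\ref{volume}(3). So $s$ is nondecreasing, with finitely many jumps in $[t_0,\infty)$.

Take the vectors $g_i$ of Lemma~\ref{standard} at $t$. If $t'$ is close to $t$ and $\ini_{t'}(g_i)=\ini_t(g_i)$ for all $i$, then the bases of the $I_N$ keep their initial indices, and so $B_{t'}=B_t$. This holds for all $t'\ge t$ close to $t$, since our order refines the degree. It holds on both sides of $t$ unless some $g_i$ has two nonzero terms of different degrees and equal norm. This proves right continuity and the claim about the jumps.

Finally, let $\ini_\infty(Q)$ be the value of $\ini_t(Q)$ for large $t$. Its degree is the order of $Q$, and $\ini_\infty(\partial^\gamma Q)=\ini_\infty(Q)+\gamma$ for all $\gamma\in\NN^d$. The proof of Lemma~\ref{standard} gives vectors $g_i$ and bases of the $I_N$ for $\ini_\infty$, with $m=0$. For large $t$ we have $\kappa_{R_t}<1$ and $\ini_t(g_i)=\ini_\infty(g_i)$, so $\ini_t(I)=\ini_\infty(I)$. The last set has exactly $\dim I_N$ elements in $\II_N$. Thus $s(t)=s_\infty$.
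\end{proof}

\begin{Defi}
The \emph{radii} $\rho_i$ of $P$ are the numbers $e^{-t}$ where $s$ jumps, and their \emph{multiplicities} $s_i$ are the jumps. If $s(0^+)>0$, we add the radius $1$ with multiplicity $s(0^+)$.
\end{Defi}

The multiplicities add up to $s_\infty$. If $\delta=0$, as for an integrable connection, then $s(t)=\dim\Sol_{R_t}$ by Theorem~\ref{cauchy}. In that case we recover the usual radii of the solutions on the generic polydisk.

\subsection{Solutions on open polydisks}

\begin{Theo}\label{open}
\begin{enumerate}
\item Let $R\le r$, and let $f$ be analytic on the open generic polydisk of polyradius $R$. If $Pu=f$ has a formal solution, then it has an analytic solution on that polydisk.
\item If $\Sol_R\ne0$ for all $R<r$, then $Pu=0$ has a nonzero bounded solution on the open generic polydisk of polyradius $r$.
\end{enumerate}
\end{Theo}

\begin{proof}
(1) Choose polyradii increasing strictly to $R$. We use the index $j$ for the objects attached to the $j$th one. So $\overline I_j$ is the closure of $I$ in $\hV_j$. We first prove an approximation property:
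\begin{itemize}
\item[$(*)$] For each $j$ there is $j'>j$ such that, for all $l\ge j'$, the space $\Sol_l$ is dense in $\Sol_{j'}$ for the norm $\|\cdot\|_j$.
\end{itemize}
By Lemma~\ref{division}, the closed submodules $\hV_{j+1}\cap\overline I_l$ of $\hV_{j+1}$ stabilize at some $l=j'>j$. Let $u\in\Sol_{j'}$, $l\ge j'$ and $\epsilon>0$. We claim that for some $C$
\begin{equation}\label{ehrling}
|\langle Q,u\rangle|\le\max\big(\epsilon|Q|_j,\;C\operatorname{dist}_l(Q,I)\big)\qquad\text{for all }Q\in V.
\end{equation}

Otherwise there are $Q_i\in V$ with $\langle Q_i,u\rangle=1$, $|Q_i|_j\le1/\epsilon$ and $\operatorname{dist}_l(Q_i,I)\to0$. For $\alpha\in\II$, let $q_\alpha\in\ell^\infty(K)$ be the sequence of coefficients of index $\alpha$ of the $Q_i$. The $q_\alpha$ and the convergent sequences generate a closed subspace of countable type. Extend the limit to a bounded linear form $\Lambda$ on it.

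The vector $Q$ with coefficients $\Lambda(q_\alpha)$ has terms that are bounded for $|\cdot|_j$, so it lies in $\hV_{j+1}$. For $v\in\cA_{j+1}^n$ the series $\sum v_\alpha q_\alpha$ converges in $\ell^\infty(K)$, and hence
\[
\langle Q,v\rangle=\Lambda\big((\langle Q_i,v\rangle)_i\big).
\]
So $\langle Q,u\rangle=1$, while $\langle Q,v\rangle=0$ for all $v\in\Sol_l$. By Lemma~\ref{division}, the latter gives $Q\in\hV_{j+1}\cap\overline I_l\subset\overline I_{j'}$. But $u$ vanishes on $\overline I_{j'}$. This contradiction proves \eqref{ehrling}.

Now apply the Hahn--Banach theorem to the diagonal copy of $V$ in $\hV_j\oplus(\hV_l/\overline I_l)$, normed as in \eqref{ehrling}. We get $u=u'+v$ with $\|u'\|_j\le2\epsilon$ and $v\in\Sol_l$. This proves $(*)$.

After passing to a subsequence, we may take $j'=j+1$. Theorem~\ref{cauchy} gives solutions $u^{(j)}\in\cA_j^n$ of $Pu=f$. By $(*)$ we can correct each $u^{(j+1)}$ in turn by an element of $\Sol_{j+1}$, so that $\|u^{(j+1)}-u^{(j)}\|_{j-1}\le2^{-j}$. The limit is the required solution.

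(2) The bounded series form the continuous dual of $(V,|\cdot|'_r)$. If there is no nonzero bounded solution, then $I$ is dense for $|\cdot|'_r$, by the Hahn--Banach theorem. So there is a matrix $Q$ over $\DD$ with
\begin{equation}\label{leftinv}
|1-QP|'_r<1.
\end{equation}
By Lemma~\ref{norms}(3), $I$ is dense in $\DD_R^n$ for $R$ close to $r$. Then $\Sol_R=0$.
\end{proof}

\section{Young's theorem for all radii}\label{s4}

From now on $P$ is a square matrix of size $n$ and order at most $\nu$, over a differential ring $A$ of radius $r$. Let $R<r$. On $V=\DD^n$ consider the map
\[
\Phi(Q)=QP.
\]
The module $V$ is free over $A[\xi^{p^m}]=A[\xi_1^{p^m},\dots,\xi_d^{p^m}]$, with a basis formed by the monomials whose exponents are less than $p^m$. Let $\Phi_m$ be the $A[\xi^{p^m}]$-linear map that agrees with $\Phi$ on this basis. Its matrix is $P_m$. Put $C_R=c_R|P|_R$. By Lemma~\ref{norms},
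\begin{equation}\label{approx}
\|\Phi_m\|\le\|\Phi\|\le C_R,\qquad\|\Phi-\Phi_m\|\le|p|^m\kappa_RC_R.
\end{equation}
The block $P_{\beta\beta'}$ has degree at most $\nu+\ell(\beta)-\ell(\beta')$ in $\xi$. Therefore
\begin{equation}\label{degree}
\deg_\xi\det P_m\le n\nu p^{md}.
\end{equation}

\subsection{The height of an operator}
Volumes are computed over the completed fraction field $K$ of $A$. For a $K$-linear endomorphism $\Psi$ of $V$, put
\[
h_N(\Psi)=v_N^{-1}\log\vol(\Psi|V_N).
\]

\begin{Lem}\label{szego}
If $\Psi$ is $K[\xi^{p^m}]$-linear and $\det\Psi\ne0$, then $h_N(\Psi)\to p^{-md}\log|\det\Psi|_R$.
\end{Lem}

\begin{proof}
Such a map is bounded and raises the order by at most some $c$. It is bounded below, by Cramer's rule. Both $\Psi V_N$ and $V_N$ have codimension $O(N^{d-1})$ in $V_{N+c}$. So for two such maps, Lemma~\ref{volume}(1) gives
\[
h_N(\Psi'\Psi)=h_N(\Psi')+h_N(\Psi)+O(1/N).
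\]
Multiplication by a polynomial $f$ multiplies all norms by $|f|_R$, so the lemma holds for scalar matrices.

If $\Psi$ is triangular, choose a maximal minor in each diagonal block of $\Psi|V_N$. Their product is a minor of $\Psi|V_N$. The source of each block has dimension $p^{-md}v_N+O(N^{d-1})$. Hence
\[
\liminf h_N(\Psi)\ge p^{-md}\log|\det\Psi|_R.
\]
By Gaussian elimination, every $\Psi$ becomes a product of triangular matrices after multiplication by a nonzero polynomial. So this inequality always holds. Applying it also to the adjugate of $\Psi$ gives the reverse inequality for the upper limit.
\end{proof}

Put $\overline H=\limsup h_N(\Phi)$. The next lemma turns a lower bound for volumes into a lower bound for each vector.

\begin{Lem}\label{key}
\begin{enumerate}
\item We have $\overline H\ge\log|\det\sigma|_R$.
\item Let $|p|^{m_0}\kappa_R<1$ and $q=p^{m_0d}$. If $\overline H>-\infty$, then $\Phi$ is bounded below by $e^{q\overline H}C_R^{1-nq}$.
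\end{enumerate}
\end{Lem}

\begin{proof}
(1) The map $\Phi$ is block triangular for the degree. Its diagonal blocks, from degree $j$ to degree $j+\nu$, are those of multiplication by $\sigma$. So $\vol(\Phi|V_N)\ge\vol(\sigma|V_N)$, and we apply Lemma~\ref{szego} with $m=0$.

(2) Let $Q\ne0$ and $\epsilon=|QP|_R/|Q|_R$. By Lemma~\ref{initial}(2), the vectors $\partial^\gamma Q$ with $\gamma\in p^{m_0}\NN^d$ have distinct initial indices, and $\Phi$ multiplies the norm of each by $\epsilon$. The number of them in $V_N$ is $v_N/q+O(N^{d-1})$. Lemma~\ref{volume}(1) gives
\[
\overline H\le\frac1q\log\epsilon+\Big(n-\frac1q\Big)\log C_R.\qedhere
\]
\end{proof}

We call $P$ \emph{determined} if $\Phi$ is injective over $K$. By Lemma~\ref{key}, this holds when $\det\sigma\neq0$. For a determined operator we have $\dim I_{N+\nu}\ge\dim V_N$, and we define $s(t)$ with $\delta=d-1$.

\begin{Theo}\label{young}
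Let $P$ be determined. For every $R<r$, the \emph{height} $H(R)=\lim h_N(\Phi)$ exists and is finite. With $q$ as in Lemma~\ref{key}, call $m$ \emph{admissible} if
\begin{equation}\label{adm}
|p|^m\kappa_R<\big(e^{H(R)}/C_R^{\,n}\big)^{q}.
\end{equation}
\begin{enumerate}
\item If $m$ is admissible, then $\Phi$ is bounded below by a constant greater than $\|\Phi-\Phi_m\|$, and
\[
H(R)=p^{-md}\log|\det P_m|_R.
\]
\item The function $t\mapsto H(R_t)$ is convex, with right derivative $s(t)\in[0,n\nu]$. Its limit $H(r)$ at $t=0$ equals $\lim_mp^{-md}\log|\det P_m|_r$.
\item If $\det\sigma\ne0$, then $s_\infty=n\nu$ and $H(r)=\log|\det\sigma|_r-\sum_is_i\log\rho_i$.
\end{enumerate}
\end{Theo}

\begin{proof}
Over $K$, the ring $\DD$ is a Noetherian domain, and $P$ is invertible over its skew field of fractions. Hence $PP'=L\cdot1$ for some $P'\in M_n(\DD)$ and $0\ne L\in\DD$. Right multiplication by $L$ is bounded below by Lemma~\ref{key}. Since $|QL|_R\le c_R|QP|_R|P'|_R$, the map $\Phi$ is bounded below too.

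By \eqref{approx} and Lemma~\ref{volume}(2), for large $m$ the map $\Phi_m$ is injective and $h_N(\Phi)=h_N(\Phi_m)$ for all $N$. Lemma~\ref{szego} shows that $H(R)$ exists and is finite. We can now use the lower bound of Lemma~\ref{key}(2). Under \eqref{adm} it exceeds $|p|^m\kappa_RC_R$, so the same argument proves (1).

(2) By Lemma~\ref{volume}(3), $h_N(\Phi)$ is a convex function of $t$. The sets $\II_N$ and $\ini_t(V_NP)$ have the same size, so its right derivative is
\[
\frac1{v_N}\Big(\sum_{\alpha\in\II_N}(N-\ell(\alpha))-\sum_{\alpha\in\ini_t(V_NP)}(N-\ell(\alpha))\Big).
\]
Lemma~\ref{standard} gives $I_{N-c}\subset V_NP\subset I_{N+\nu}$. So $\ini_t(V_NP)$ agrees with $\ini_t(I)$ in degrees at most $N-2c$, and the other indices contribute $O(N^{d-1})$ to the sums. The derivative is therefore $v_N^{-1}\sum_{j<N}\#(B_t\cap\II_j)+O(1/N)$, which tends to $s(t)$.

Thus $H(R_t)$ is convex, and $s(t)$ lies between its left and right derivatives. Since $s$ is right continuous, it is the right derivative. By \eqref{degree}, the functions $p^{-md}\log|\det P_m|_{R_t}$ have slopes in $[0,n\nu]$. They converge to $H(R_t)$ for $t>0$, hence also for $t=0$.

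(3) The ratio $|\det\sigma|_{R_t}/C_{R_t}^{\,n}$ is nondecreasing in $t$, and $\kappa_{R_t}\to0$. By Lemma~\ref{key}(1), $m=0$ is admissible for large $t$, with $q=1$. The part of top degree of $\det P_0$ is $\det\sigma$. So $H(R_t)=\log|\det\sigma|_r+n\nu t$ for large $t$. By (2), $s_\infty=n\nu$ and
\[
H(r)-\log|\det\sigma|_r=\int_0^\infty(s_\infty-s(t))\,dt=-\sum_is_i\log\rho_i.\qedhere
\]
\end{proof}

\begin{cor}\label{explicit}
Assume that $\det\sigma\ne0$.
\begin{enumerate}
\item Suppose that $|p|^m\kappa_R<(|\det\sigma|_R/C_R^{\,n})^q$ for $R=R_{t_0}$. Then $m$ is admissible at $R_t$ for all $t\ge t_0$.
\item Suppose that the coefficients of $P$ are analytic on an open polyannulus, and compute $H(R)$ at its Gauss point of polyradius $r$. Then $H$ is a convex function of $(\log r,\log R)$ on the set $R<r$. It is locally a maximum of finitely many affine functions with slopes in $\ZZ[1/p]$.
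\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Lemma~\ref{key}(1) and the monotonicity just used. In (2), one $m$ is admissible on any compact set of pairs $(r,R)$, and $\det P_m$ is an analytic function of $(S,\xi)$ that does not depend on $r$.
\end{proof}

Part (2) is an analogue, for determined systems, of the variation theorem of \cite{KX} for connections.

\subsection{Invertibility}

\begin{Pro}\label{invert}
Suppose that $\Phi$ or $\Phi_m$ is bounded below by a constant greater than $\|\Phi-\Phi_m\|$. Then $P$ is invertible over $\DD_R$ if and only if $\det P_m$ is a unit of $A\langle\xi\rangle_R$.
\end{Pro}

\begin{proof}
The matrix $P$ is invertible if and only if $\Phi$ is bijective on $\DD_R^n$. Indeed, surjectivity gives $G$ with $GP=1$. Then $(PG-1)P=0$, and injectivity gives $PG=1$.

By the hypothesis, $\Phi$ and $\Phi_m$ have the same lower bound, and one is bijective if and only if the other is. Finally, $\Phi_m$ is an endomorphism of a finite free module over the completion of $A[\xi^{p^m}]$. It is bijective if and only if $\det P_m$ is a unit of that ring. That ring is a direct summand of $A\langle\xi\rangle_R$ as a module over itself, so the condition can be tested in $A\langle\xi\rangle_R$.
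\end{proof}

\begin{cor}\label{purity}
Let $P$ be determined over a field $K$. Then $\Sol_{R_t}\ne0$ if and only if $s(t)>0$.
\end{cor}

\begin{proof}
If $s(t)>0$, apply Theorem~\ref{cauchy}. If $s(t)=0$, choose $m$ admissible near $t$. The right derivative of $\log|\det P_m|_{R_t}$ is zero, so the constant term of $\det P_m$ strictly dominates. Hence $\det P_m$ is a unit, $P$ is invertible over $\DD_{R_t}$, and $\Sol_{R_t}=0$.
\end{proof}

\section{Spectrum of a differential operator}\label{s5}

\begin{hyp}
In this section $A$ is $\HH(x)$ or $\cO(D^+(0,r))$, and $P$ is an arbitrary square operator, as in the introduction.
\end{hyp}

\subsection{Link between the spectrum and the generic polydisk}
For $t>0$, let $\Sigma_t$ be the spectrum of $P$ in $M_n(\DD_{R_t})$. These compact sets decrease as $t$ decreases.

\begin{Pro}\label{wiener}
We have $\Sigma=\bigcap_{t>0}\Sigma_t$. If $A=\HH(x)$ and $c\in k$, then $c\in\Sigma$ if and only if $Pu=cu$ has a nonzero bounded solution on the open generic polydisk of polyradius $r$.
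\end{Pro}

\begin{proof}
Let $\Omega$ be a complete extension of $k$. The operator norm of $Q=\sum a_\alpha\partial^\alpha/\alpha!$ on $A_\Omega$ equals $|Q|'_r$, because
\[
a_\alpha=\sum_{\beta\le\alpha}\binom\alpha\beta(-S)^{\alpha-\beta}Q(S^\beta).
\]
Since $|\cdot|'_r\le c_R|\cdot|_R$, the algebra $\DD_R$ acts boundedly on $A$. Hence $\Sigma\subset\Sigma_t$.

Let $A^{(m)}$ be the closure in $A$ of $k(S^{p^m})$ or of $k[S^{p^m}]$, according to the case. The ring $A_\Omega$ is the orthogonal sum of the modules $S^jA_\Omega^{(m)}$, with $0\le j_i<p^m$. On $A_\Omega^{(m)}$, the derivation $\partial_i$ has norm at most $|p|^m/r_i$. For a matrix $L$ of differential operators, let $L^{(m)}$ be the $A^{(m)}_\Omega$-linear map that agrees with $L$ on this monomial basis of $A_\Omega^n$. By the Leibniz formula, $L^{(m)}\to L$ in operator norm.

We claim that every bounded $A_\Omega^{(m)}$-linear map $G:A_\Omega\to A_\Omega$ is a limit of differential operators. Consider the Banach algebra
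\[
A_\Omega\otimes_{A_\Omega^{(m)}}A_\Omega=A_\Omega[Y_1,\dots,Y_d]/(Y_i^{p^m}-S_i^{p^m})_i.
\]
In it we have $|(Y_i-S_i)^{p^m}|\le|p|r_i^{p^m}$, so $|(Y-S)^\alpha|r^{-\alpha}\to0$. Moreover
\[
1\otimes f=\sum_\alpha\frac{\partial^\alpha f}{\alpha!}(Y-S)^\alpha,
\]
since both sides are continuous $\Omega$-algebra morphisms in $f$ that agree on the $S_i$. Apply the map $a\otimes b\mapsto aG(b)$. We get $G=\sum a_\alpha\partial^\alpha/\alpha!$ with $|a_\alpha|r^{-\alpha}\to0$, which proves the claim.

Let $\lambda\notin\Sigma$. Then $L=P-T(\lambda)$ is invertible on $A_\lambda^n$. Its inverse is the limit of the inverses of the $L^{(m)}$, so it is a limit of differential operators. Hence there is a differential operator $Q$ with $|1-QL|'_r<1$ and $|1-LQ|'_r<1$. By Lemma~\ref{norms}(3), $\lambda\notin\Sigma_t$ for small $t$. This proves the first statement.

Now let $A=\HH(x)$. If $c\notin\Sigma$, then $P-c$ is invertible over some $\DD_{R_t}$, so it has no nonzero bounded solution. Conversely, suppose that it has none. By \eqref{leftinv}, $L=P-c$ is bounded below on $A^n$. For large $m$, the map $L^{(m)}$ has the same lower bound. It is an injective endomorphism of a finite dimensional space over the field $A^{(m)}$, so it is bijective. Hence $L$ is invertible.
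\end{proof}

\subsection{The density of states}
Put $\chi_m(T)=\det(T-P_m)\in A[\xi][T]$. For $t\ge0$, let $F_t$ be a completed algebraic closure of the completed fraction field of $(A[\xi],|\cdot|_{R_t})$. Let $\mu_{t,m}$ be the probability measure equidistributed on the points $\pi(z)$, where $z$ runs over the roots of $\chi_m$ in $F_t$. So $\mu_{0,m}=\mu_m$. By Lemma~\ref{hsia}(1), its potential is
\begin{equation}\label{potential}
\psi_{t,m}(\lambda)=\frac1{np^{md}}\log|\chi_m(T(\lambda))|_{R_t},
\end{equation}
where the norm is taken in $A_\lambda[\xi]$. The matrix attached to $P-T(\lambda)$ is $P_m-T(\lambda)$. When $P-T(\lambda)$ is determined, we write $n\psi_t(\lambda)$ for its height at $R_t$, $t\ge0$. Theorem~\ref{young} then gives
\begin{equation}\label{stable}
\begin{gathered}
\psi_{t,m}(\lambda)=\psi_t(\lambda)\quad\text{for $t>0$ and $m$ large},\\
\psi_{0,m}(\lambda)\to\psi_0(\lambda),\qquad0\le\psi_t(\lambda)-\psi_0(\lambda)\le\nu t.
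\end{gathered}
\end{equation}

\begin{Pro}\label{dos}
For $\lambda\notin k$, the operator $P-T(\lambda)$ is determined. The measures $\mu_m$ converge weakly to a compactly supported probability measure $\mu$, whose potential $\psi$ equals $\psi_0$ outside $k$. This measure depends continuously on the coefficients of $P$.
\end{Pro}

\begin{proof}
The minor of $(\Phi-T(\lambda))|V_N$ on the indices $\II_N$ is, up to sign, a monic polynomial over $A$ of degree $nv_N$ evaluated at $T(\lambda)$. By Lemma~\ref{hsia}(1), its norm is at least $\rad(\lambda)^{nv_N}>0$. So $P-T(\lambda)$ is determined.

By \eqref{approx}, the roots of $\chi_m$ in $F_1$ have absolute value at most $C_{R_1}$. The same bound holds in $F_0$, since the coefficients of $\chi_m$ are no larger there. So all the $\mu_m$ are supported in one disk. Their potentials converge outside $k$ by \eqref{stable}, and hence the measures converge (see the appendix).

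Fix $\lambda\notin k$ and $t>0$. By Lemma~\ref{volume}(2), $\psi_t(\lambda)$ does not change under a small perturbation of $P$. By \eqref{stable}, $\psi_0(\lambda)$ is then a continuous function of the coefficients. The supports are locally uniformly bounded, so $\mu$ is continuous as well.
\end{proof}

\begin{Lem}\label{outside}
Let $W$ be a compact set disjoint from $\Sigma$. There is $t_1>0$ with the following properties.
\begin{enumerate}
\item For all large $m$, all $\lambda\in W$ and all $t\in[0,t_1]$, the element $\chi_m(T(\lambda))$ is a unit of $A_\lambda\langle\xi\rangle_{R_t}$.
\item We have $\mu_m(W)=0$ for all large $m$.
\item For each $\lambda\in W\setminus k$, we have $\psi_{0,m}(\lambda)=\psi_{t_1}(\lambda)=\psi(\lambda)$ for all large $m$.
\end{enumerate}
In particular, $\supp\mu\subset\Sigma$.
\end{Lem}

\begin{proof}
By Proposition~\ref{wiener} and compactness, $W$ is disjoint from some $\Sigma_{t_1}$. The resolvent is bounded on $W$, so the maps $\Phi-T(\lambda)$ have a common lower bound. Now \eqref{approx} and Proposition~\ref{invert} give (1) for $t=t_1$, and hence for smaller $t$.

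If a root $z\in F_0$ had $\pi(z)=\lambda\in W$, then $T(\lambda)\mapsto z$ would define a morphism $A_\lambda\langle\xi\rangle_r\to F_0$ that kills a unit. This proves (2).

The norms of a unit and of its inverse are both nondecreasing in $t$, so both are constant. Thus $\psi_{0,m}(\lambda)=\psi_{t_1,m}(\lambda)$, and (3) follows from \eqref{stable}. The last claim follows from (2), applied to compact neighborhoods.
\end{proof}

\subsection{The main result}
We need to propagate invertibility through a component of $\Ak\setminus\supp\mu$. Weak convergence only says that few eigenvalues of $P_m$ lie in a compact part of it. The next lemma shows that, for suitable $t$, there are none.

\begin{Lem}\label{hartogs}
Let $U$ be a connected component of $\Ak\setminus\supp\mu$ that is not contained in $\Sigma$, and let $Z\subset U$ be finite. There is a connected open set $W'\supset Z$, and there are arbitrarily small $t>0$, such that $\mu_{t,m}(W')=0$ for all large $m$.
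\end{Lem}

\begin{proof}
Choose $\lambda_1\in U\setminus\Sigma$ of type (2). By Lemma~\ref{outside}, $\psi_{t_1}(\lambda_1)=\psi(\lambda_1)$ for all small $t_1>0$. Choose a connected open set $W$ containing $Z$ and $\lambda_1$, with compact closure in $U$ and with finitely many boundary points, all of type (2).

Let $h$ be the continuous function on $\overline W$ that is harmonic on $W\setminus\{\lambda_1\}$, equals $1$ at $\lambda_1$, and vanishes on $\partial W$. It is positive on $W$. Fix $0<\eta<1$ with $\eta<\min_Zh$, and put $W'=\{h>\eta\}$. By the maximum principle, each component of $W'$ contains $\lambda_1$. So $W'$ is connected.

Write $\chi_m=\sum_\gamma\chi_{m,\gamma}(T)\xi^\gamma$. By \eqref{potential},
\[
np^{md}\,\psi_{t_1h(\lambda),m}(\lambda)=\max_\gamma\Big(\log|\chi_{m,\gamma}(T(\lambda))|+\log(\omega/r)^\gamma+t_1\ell(\gamma)h(\lambda)\Big).
\]
By Lemma~\ref{hsia}(1), this function is subharmonic on $W\setminus\{\lambda_1\}$. The potential $\psi$ is harmonic on $U$. So
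\[
w_m(\lambda)=\psi_{t_1h(\lambda),m}(\lambda)-\psi(\lambda)
\]
is subharmonic on $W\setminus\{\lambda_1\}$ and upper semicontinuous on $\overline W$. On $\partial W$ it equals $\psi_{0,m}-\psi$, which tends to $0$. At $\lambda_1$ it equals $\psi_{t_1,m}-\psi$, which is $0$ for large $m$. The maximum principle gives $\limsup_m\sup_Ww_m\le0$.

Put $t=\eta t_1$, and let $\lambda\notin k$ satisfy $h(\lambda)\ge\eta$. Since $\psi_{t,m}(\lambda)$ is nondecreasing in $t$, we obtain $\psi_t(\lambda)\le\psi(\lambda)$. By \eqref{stable} this is an equality, and so
\[
\psi_{t,m}(\lambda)=\psi(\lambda)\quad\text{for all large }m.
\]

The function $f=\max(h-\eta,0)$, extended by zero, is elementary in the sense of the appendix. It is harmonic except at finitely many points outside $k$, at which $h\ge\eta$. By \eqref{test}, $\int f\,d\mu_{t,m}=\int f\,d\mu=0$ for large $m$. Since $f>0$ on $W'$, the lemma follows.
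\end{proof}

\begin{Lem}\label{units}
Let $W'$ be a connected open set with $\mu_{t,m}(W')=0$. Suppose that $\chi_m(c_1)$ is a unit of $A\langle\xi\rangle_{R_t}$ for some $c_1\in W'\cap k$. Then $\chi_m(T(\lambda))$ is a unit of $A_\lambda\langle\xi\rangle_{R_t}$ for every $\lambda\in W'$.
\end{Lem}

\begin{proof}
The path from $c_1$ to $\lambda$ lies in $W'$. For each root $z$, choose $c_z\in k$ in the same component of the complement of this path as $\pi(z)$. Write $\tau=T(\lambda)$. In $F_t\hat\otimes_k\HH(\lambda)$ we have
\[
\frac{(\tau-z)(c_1-c_z)}{(\tau-c_z)(c_1-z)}=1+\frac{(z-c_z)(\tau-c_1)}{(\tau-c_z)(c_1-z)}.
\]
The last fraction has norm less than $1$, by Lemma~\ref{hsia}. Multiplying over the roots gives
\[
\chi_m(\tau)=\chi_m(c_1)\prod_z\frac{\tau-c_z}{c_1-c_z}\cdot(1+\epsilon),\qquad|\epsilon|<1.
\]
The factors before $1+\epsilon$ are units of $A_\lambda\langle\xi\rangle_{R_t}$. So $\epsilon$ lies in this ring, and $1+\epsilon$ is a unit too.
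\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Parts (1) and (4) are Propositions~\ref{dos} and \ref{wiener}.

(2) We have $\supp\mu\subset\Sigma$ by Lemma~\ref{outside}. Let $U$ be a component of the complement of $\supp\mu$ that is not contained in $\Sigma$, and let $\lambda_0\in U$. We show that $\lambda_0\notin\Sigma$.

Choose $c_1\in k$ in the open set $U\setminus\Sigma$. Apply Lemma~\ref{hartogs} with $Z=\{\lambda_0,c_1\}$, taking $t$ small enough for Lemma~\ref{outside}(1) to hold at $c_1$. By Lemma~\ref{units}, for large $m$ the element $\chi_m(T(\lambda))$ is a unit at $R_t$ for all $\lambda\in W'$.

If $\lambda_0\notin k$, then all large $m$ are admissible for $P-T(\lambda_0)$. Proposition~\ref{invert} gives $\lambda_0\notin\Sigma_t$.

If $\lambda_0\in k$, choose a closed disk in $W'$ containing $\lambda_0$, with boundary point $\lambda'$. For large $m$, the maps $\Phi_m-T(\lambda')$ have a common lower bound $b$. By Cramer's rule, the entries of $(T-P_m)^{-1}$ are polynomials in $T$ divided by $\chi_m(T)$. The numerators are no larger at $\lambda_0$ than at $\lambda'$. The denominator has the same norm at both points, since the disk contains no $\pi(z)$. So $\Phi_m-\lambda_0$ is also bounded below by $b$. By \eqref{approx} and Proposition~\ref{invert}, we again get $\lambda_0\notin\Sigma_t$.

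This proves (2), since the compact set $\Sigma$ contains no unbounded component.

(3) Let $\Sigma'$ be open and closed in $\Sigma$. Choose an elementary function $f$ with values in $[0,1]$, equal to $1$ near $\Sigma'$ and to $0$ near $\Sigma\setminus\Sigma'$. The closure $W$ of $\{0<f<1\}$ is compact and disjoint from $\Sigma$, and $f$ is harmonic outside it. By Lemma~\ref{outside} and \eqref{test}, for large $m$,
\[
\mu(\Sigma')=\int f\,d\mu=\int f\,d\mu_m=\mu_m(\{f=1\})\in\frac1{np^{md}}\ZZ.
\]
If $\Sigma'$ is nonempty, it has a boundary point in $\Ak$. This point lies in $\supp\mu$ by (2), so $\mu(\Sigma')>0$.

(5) All the operators $P-T(\lambda)$ have principal symbol $\sigma$, so they are determined. By Corollary~\ref{explicit}, for fixed $t>0$ one $m$ is admissible for all $\lambda$ in a given compact set. So $\psi_t$ is finite and continuous. By \eqref{stable}, so is $\psi_0$. We know that $\psi=\psi_0$ outside $k$. At $c\in k$, both functions are the limits of their values at the boundary points of small disks centered at $c$. Hence $\psi=\psi_0$ everywhere, and Theorem~\ref{young}(3) gives \eqref{thouless}.

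The same theorem gives $n\psi\ge\log|\det\sigma|_r$ everywhere. The logarithm of the capacity of $\Sigma$ is at least $\int\psi\,d\mu$, which gives the stated bound. Since $\psi$ is finite, $\mu$ has no atom in $k$. So by (3), no point of $k$ is isolated in $\Sigma$. The last claim follows from (4), Theorem~\ref{open}(2) and Corollary~\ref{purity}.
\end{proof}

\begin{proof}[Computation for Example~\ref{ex}]
In one variable, $\partial^j\cdot S\partial=S\partial^{j+1}+j\partial^j$. So the eigenvalues of $P_m$ are the elements $z_1-az_2$, where
\[
\prod_{0\le j<p^m}(z_i-j)=(S_i\xi_i)^{p^m}\qquad(i=1,2).
\]
For $t>0$, define $\epsilon>0$ by $\int_{\ZZ_p}\log\max(\epsilon,|b|)\,db=t+\log\omega$. If $|p|^m\le\epsilon$, the preimage of $D^+(0,(\omega e^t)^{p^m})$ under $\prod_j(T-j)$ is the union of the disks $D^+(j,\epsilon)$. So the pairs $(z_1,z_2)$ are equidistributed over the Gauss points of the polydisks of radius $\epsilon$ centered at the pairs $(j_1,j_2)$. Hence
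\[
\psi_t(\lambda)=\iint_{\ZZ_p^2}\log\max\big(\epsilon,|T(\lambda)-b_1+ab_2|\big)\,db_1\,db_2.
\]
Letting $t\to0$ shows that $\mu$ is the Haar measure of $\ZZ_p+a\ZZ_p$. The complement of this set is connected, so it is the spectrum.

Now take $\lambda=0$, and note that $|b_1-ab_2|=\max(|b_1|,|b_2|)$. For $|p|^j<\epsilon<|p|^{j-1}$ with $j\ge1$, the derivatives of $\psi_t(0)$ and of $t$ with respect to $\log\epsilon$ are $p^{-2j}$ and $p^{-j}$. So $s(t)=p^{-j}$ there, and similarly $s(t)=1$ for $\epsilon>1$. The jump at $\epsilon=|p|^j$ occurs at $e^{-t}=\omega^{1/p^j}$.
\end{proof}

\subsection{Spectrum of an operator on a quasi-smooth space}
By an \emph{Abhyankar point} we mean a point $x'$ such that $\HH(x')$ is a finite extension of $\HH(x)$, for a Gauss point $x$ in some dimension $d\ge1$. Points of type (2) or (3) on a curve are examples. A differential operator of order at most $\nu$ on a module is a bounded $k$-linear map whose $(\nu+1)$-fold commutators with functions vanish.

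\begin{Theo}\label{general}
Let $M\neq0$ be one of the following:
\begin{itemize}
\item the module of sections of a vector bundle on a connected quasi-smooth strictly affinoid space $X$ of dimension $d\ge1$;
\item a finite dimensional vector space over $\HH(x')$, where $x'$ is an Abhyankar point.
\end{itemize}
Let $P$ be a differential operator on $M$. Restriction of scalars along a finite map identifies $P$ with an operator to which Theorem~\ref{main} applies. So the spectrum of $P$ is the support of the resulting density of states together with some bounded components of its complement.

If $P$ has positive order and the determinant of its principal symbol is not identically zero, then this measure has a finite continuous potential. The spectrum then has positive capacity and no isolated point in $k$.
\end{Theo}

\begin{proof}
In the first case, Noether normalization gives a finite injective map from $A=\cO(D^+(0,1))$ to $\cO(X)$. Both rings are regular of pure dimension $d$, so this map is flat. Thus $M$ is projective over $A$, and it is free because vector bundles on a polydisk are trivial \cite{Lut}. In the second case take $A=\HH(x)$. In both cases $M\simeq A^n$ as a Banach space, and the spectrum is unchanged.

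The entries of $P$ are differential operators on $A$. Any such operator of order at most $\nu$ lies in $\DD$. Indeed, after subtracting an element of $\DD$ we may assume that it kills the polynomials of degree at most $\nu$. By induction on $\nu$, its commutators with the $S_i$ vanish. So it is $A$-linear, and hence zero.

Over $\HH(x)$, the ring of functions becomes a product of finite separable extensions, to which the $\partial_i$ extend. The principal symbol of the new matrix is the old symbol, viewed as an $\HH(x)[\xi]$-linear map. Its determinant is the norm of the old determinant. It is nonzero under the stated hypothesis, so Theorem~\ref{main}(5) applies.
\end{proof}

The measure in this theorem may depend on the chosen finite map, although the spectrum does not. We make no claim about the spectrum at points that are not Abhyankar.

\section{Appendix}

\subsection{The Hsia kernel}
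For $\lambda,\lambda'\in\Ak$ put
\[
\varrho(\lambda,\lambda')=\inf_{c\in k}\max\big(|T(\lambda)-c|,|T(\lambda')-c|\big),\qquad\rad(\lambda)=\varrho(\lambda,\lambda).
\]
So $\varrho(\lambda,\lambda')$ is the radius of the highest point of the path joining $\lambda$ to $\lambda'$. We have $\varrho(\lambda,\lambda')\ge\rad(\lambda)$, and $\rad(\lambda)>0$ for $\lambda\notin k$.

\begin{Lem}\label{hsia}
\begin{enumerate}
\item Let $F$ be a complete extension of $k$ and $z\in F$. The norm of $z-T(\lambda)$ in $F\hat\otimes_k\HH(\lambda)$ is $\varrho(\pi(z),\lambda)$.
\item If the path from $a$ to $b$ is disjoint from the path from $a'$ to $b'$, then
\[
\varrho(a,b)\varrho(a',b')<\varrho(a,a')\varrho(b,b').
\]
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The upper bound is clear, as is the case $z\in k$. Otherwise let $\eta\in(0,1)$, and choose $c\in k$ with $\eta|z-c|\le\rad(\pi(z))$. Then $1$ and $z-c$ are $\eta$-orthogonal over $k$. So the norm of $(z-c)\otimes1-1\otimes(T(\lambda)-c)$ is at least $\eta\max(|z-c|,|T(\lambda)-c|)$.

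(2) Let $v$ and $v'$ be the highest points of the two paths. If they are incomparable, each factor on the right exceeds both $\rad(v)$ and $\rad(v')$. Otherwise we may assume that $v'$ lies strictly below $v$. Then neither $a$ nor $b$ lies below $v'$. So both factors on the right exceed $\rad(v')$, and the larger one equals $\rad(v)$.
\end{proof}

\subsection{Potentials}
The following facts can be found in \cite[Chapters 4--8]{BR}. The function $\log\varrho(z,\cdot)$ is subharmonic, and is continuous with values in $[-\infty,\infty)$. Subharmonic functions are stable under finite maxima and satisfy the maximum principle. The \emph{potential} of a compactly supported probability measure $\mu$ is
\[
\psi_\mu(\lambda)=\int\log\varrho(z,\lambda)\,d\mu(z).
\]
It is harmonic outside $\supp\mu$. The logarithm of the capacity of a compact set is the supremum of $\int\psi_\mu\,d\mu$ over the probability measures on it.

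Call a function on $\Ak$ \emph{elementary} if it is continuous with compact support, piecewise affine in the logarithm of the radius on a finite subtree made of points of type (2) and (3), and locally constant outside this subtree. Elementary functions are stable under maxima and minima, and are dense among the continuous functions with compact support. An elementary function $f$ can be written as $\sum_jb_j\log\varrho(\cdot,\lambda_j)$, where the $\lambda_j$ are the finitely many points at which $f$ is not harmonic. Hence
\begin{equation}\label{test}
\int f\,d\mu=\sum_jb_j\psi_\mu(\lambda_j).
\end{equation}
Consequently, probability measures supported in a fixed disk converge weakly if and only if their potentials converge at every point outside $k$. The limit is then the potential of the limit measure at these points.

\end{document}
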